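# Free-fermion entanglement and ellipsoidal wave functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of free fermions in $d$ dimensions when the Fermi sea and the subsystem are both ellipsoids. Although there is no rotational symmetry, the entanglement problem separates completely. The eigenfunctions of the entanglement Hamiltonian are products of ellipsoidal wave functions, and each eigenvalue follows exactly from one ordinary differential equation. A hyperelliptic integral approximates the eigenvalues, with an error bound whose constant depends only on $d$. For the low-lying levels we prove a quantization rule on the invariant tori of the ellipsoidal billiard. It contains Slepian's one-dimensional formula and accounts for asymptotically almost all of these levels.

## 1. Introduction

For a Fermi sea, the reduced density matrix of a region is the exponential of a free-fermion operator, the entanglement Hamiltonian $\mathcal H$. Its single-particle levels are

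$$\varepsilon=\ln\frac{1-\zeta}{\zeta},\tag{1}$$

where $\zeta$ runs through the eigenvalues of the correlation kernel restricted to the region [1]. Eisler and Peschel [2] explained how Slepian's work [3,4] solves this problem for an interval. A differential operator commutes with the kernel, the eigenfunctions are spheroidal functions, and the low-lying levels obey an equation containing the phase of a gamma function. Other parts of this spectrum are treated in [5–7], and the form of $\mathcal H$ on the lattice in [8].

In higher dimensions, a ball with a spherical Fermi sea reduces to radial problems [9]. Eisler [10] analysed $\mathcal H$ in this case, gave a formula for the levels at large angular momentum which was found by fitting, and asked how the shape of the Fermi surface changes the picture. For general shapes one knows the asymptotic number of levels in a window [11,12] and bounds on such numbers [13]. Faou and Le Hénaff [14] found one commuting differential operator for regions bounded by quadrics. However, a single partial differential operator gives neither the eigenfunctions nor the $\zeta$. To our knowledge, individual levels of a bounded region have been determined only for intervals, balls and their products, up to linear maps.

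Here we obtain them for two ellipsoids of generic relative shape and orientation. The operator of [14] belongs to a family of $d$ commuting operators, which turn out to be the integrals of the quantum Neumann model. The separation of that model is known [15,16], as are the ellipsoidal wave functions, their integral equations and their WKB analysis [17,18]. The new results concern the entanglement spectrum. They are the exact formulae (12) and (14), the uniform estimate (16), and the quantization rule (25) with its error (26).

Section 2 introduces the kernel and the commuting operators. In section 3 we separate the variables and classify all eigenfunctions. Section 4 gives the exact eigenvalues and section 5 their uniform approximation. The low-lying levels are the subject of section 6. Section 7 discusses limiting cases, the form of $\mathcal H$ and the number of levels covered, and section 8 concludes.

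## 2. Correlation kernel and commuting operators

Translations and a linear change of coordinates turn the Fermi sea into the unit ball and the subsystem into $\sum_i X_i^2/c_i^2<1$. For an isotropic gas, the $c_i$ are the semi-axes multiplied by $q_F$. We assume $0<c_1<\dots<c_d$ and write

$$a_i=c_i^2,\qquad a_0=0,\qquad I_j=(a_{j-1},a_j),\qquad P(u)=\prod_{i=1}^d(a_i-u).$$

In the variables $x_i=X_i/c_i$, the correlation operator acts on the unit ball $B$. It equals $\tilde K\tilde K^*$, where

$$\tilde K(x,y)=\frac{(c_1\cdots c_d)^{1/2}}{(2\pi)^{d/2}}\,\exp\Big(i\sum_l c_lx_ly_l\Big).\tag{2}$$

The operator $\tilde K$ is compact and injective, and its range consists of entire functions. It preserves the parities $\nu_i\in\{0,1\}$ under $x_i\to-x_i$. For fixed $\nu$ it is $i^{|\nu|}$ times a real symmetric operator, with $|\nu|=\sum_i\nu_i$. Thus $\zeta=|\mu|^2$, where $\mu$ is an eigenvalue of $\tilde K$. One has $0<\zeta<1$, because a non-zero entire function cannot vanish outside $B$.

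With $\beta=1-|x|^2$ and $L_{ij}=x_i\partial_j-x_j\partial_i$, define

$$G_i=-\partial_i\beta\,\partial_i+a_ix_i^2-\sum_{j\ne i}\frac{a_i}{a_i-a_j}\,L_{ij}^2 .\tag{3}$$

These operators are symmetric on smooth functions on the closed ball, since $\beta$ vanishes on the boundary and $L_{ij}$ is tangential. For $d=1$, (3) is the spheroidal operator.

Apply $G_i$ to the kernel (2), once in $x$ and once in $y$, subtract, and divide by the kernel. The first two terms of (3) give

$$-a_i\sum_{j\neq i}(x_j^2y_i^2-x_i^2y_j^2),$$

while $-L_{ij}^2$ gives $(a_i-a_j)(x_j^2y_i^2-x_i^2y_j^2)$. The total vanishes, so every $G_i$ commutes with $\tilde K$.

## 3. Ellipsoidal wave functions

The confocal coordinates $u_1<a_1<u_2<\dots<u_d<a_d$ of a point are the zeros of

$$N(u)=1+\sum_i\frac{a_ix_i^2}{u-a_i}=\frac{1}{P(u)}\prod_j(u_j-u).\tag{4}$$

Since $N(0)=\beta$, the subsystem is $u_1>0$, and each orthant of $B$ is mapped onto $I_1\times\dots\times I_d$. The residues of (4) give

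$$a_ix_i^2=\prod_j(a_i-u_j)\Big/\prod_{l\ne i}(a_i-a_l).$$

Hence the $x_i^2$ and the elementary symmetric polynomials of the $u_j$ are affine functions of each other.

Put $m_i=1/(u-a_i)$ and $v_i=m_ix_i$. Summing (3), one finds

$$G(u)\equiv1+\sum_im_iG_i=N-\sum_im_i\,\partial_iN\partial_i+u\,\nabla\!\cdot v\,(v\cdot\nabla).\tag{5}$$

Now set $u=u_j(x)$ after all derivatives have been taken. Then $N=0$, $\partial_iN=2a_iv_i$ and $\nabla\cdot v=P'/P$. The formula for $x_i^2$ gives

$$v\cdot\nabla=2\partial_{u_j},\qquad (v\cdot\nabla)^2=4\partial_{u_j}^2+2\sum_im_i^2x_i\partial_i .$$

Inserting this in (5) leaves an operator in $u_j$ alone,

$$G(u_j)=\mathcal L_j\equiv4\,|P(u_j)|^{-1/2}\,\partial_{u_j}\,u_j\,|P(u_j)|^{1/2}\,\partial_{u_j}.\tag{6}$$

It follows that the $G_i$ commute with each other. Indeed, write $P(u)G(u)=(-u)^d+\sum_{k<d}u^kH_k$, where the $H_k$ span the same space as the $G_i$. By (6), the operator $\sum_ku_j^kH_k$ involves only $u_j$. Two such operators with indices $i\ne j$ commute, which gives $\sum_{k,l}u_i^lu_j^k[H_l,H_k]=0$. For $i=j$ this sum vanishes by antisymmetry. Inverting the Vandermonde matrix gives $[H_l,H_k]=0$.

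The eigenspaces of $\tilde K$ are finite-dimensional and consist of entire functions. Therefore $L^2(B)$ has an orthogonal basis of entire functions $\Psi$ of definite parity with $\tilde K\Psi=\mu\Psi$ and $G_i\Psi=g_i\Psi$. Define the polynomial $Q$ by $Q/P=1+\sum_ig_i/(u-a_i)$. In each variable $u_j$, the function $\Psi$ then solves the same equation

$$4\,|P|^{-1/2}\big(u\,|P|^{1/2}w'\big)'=\frac QP\,w .\tag{7}$$

This is an ellipsoidal wave equation whose exponents at $u=0$ are both zero, so only one solution is analytic there. On the other hand, $\Psi/x^\nu$ is entire in the $x_i^2$ and hence in the $u_j$. Up to a constant factor in each orthant, we conclude that

$$\Psi=\prod_{j=1}^dw(u_j),\qquad w(u)=E(u)\prod_i|1-u/a_i|^{\nu_i/2},\tag{8}$$

where $E$ is real and entire and $E(0)=1$. In particular, $Q$ and $\nu$ determine $\Psi$.

Let $n_j$ be the number of zeros of $E$ in $I_j$. We now show that *for every parity $\nu$ and every set of integers $n_1,\dots,n_d\ge0$ there is exactly one basis function.*

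On $I_j$, equation (7) says that zero is an eigenvalue of

$$-4|P|^{1/2}\partial_u\,u|P|^{1/2}\partial_u+(-1)^{j-1}Q\quad\text{in } L^2(I_j,|P|^{-1/2}du).$$

The function $w$ is bounded at $u=0$. At $a_i$ it obeys a Neumann ($\nu_i=0$) or Dirichlet ($\nu_i=1$) condition in the variable $|u-a_i|^{1/2}$. Let $\lambda_j$ be the simple eigenvalue of this Sturm–Liouville problem whose eigenfunction has $n_j$ zeros. It depends analytically on $Q$, and

$$\delta\lambda_j=(-1)^{j-1}\langle\delta Q\rangle_j ,\tag{9}$$

where the average is taken with the square of the normalized eigenfunction. If $Q$ and $\tilde Q$ both give $\lambda_j=0$, then (9) forces $Q-\tilde Q$ to have a zero in $I_j$. Since $Q-\tilde Q$ has degree below $d$, at most one $Q$ makes all $\lambda_j$ vanish.

For existence, take $Q=\tau P+R$ with $\deg R<d$. At $\tau=0$, the equation for $E$ is

$$E''+\Big(\frac1u+\sum_i\frac{\nu_i+1/2}{u-a_i}\Big)E'+\frac{\tilde R}{uP}\,E=0,$$

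where $\tilde R$ is again an arbitrary polynomial of degree below $d$. By Stieltjes' theorem [19, §6.8], such an equation with positive residues has, for a suitable $\tilde R$, a polynomial solution with any prescribed numbers of zeros in the $I_j$.

We continue this solution in $\tau$ by requiring $\langle P+dR/d\tau\rangle_j=0$ for all $j$. This linear system is non-singular, because a polynomial with vanishing averages has a zero in each $I_j$. For the same reason all zeros of $P+dR/d\tau$ lie in $(0,a_d)$, so $dR/d\tau$ is bounded. The solution therefore reaches $\tau=1$ with all $\lambda_j=0$.

At each $a_i$ the analytic solution $E$ is unique up to a factor, so the $d$ pieces join to an entire function. Then $x^\nu\prod_jE(u_j)$ is entire in $x$, and by (6) it is a joint eigenfunction of the $G_i$. It cannot be orthogonal to the whole basis. Hence it shares $Q$ and $\nu$ with a basis function and is a multiple of it.

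Finally, multiply (7) by $|P|^{1/2}w$ and integrate over $I_j$. The boundary terms vanish, and one sees that $Q/P<0$ at some point $\xi_j\in I_j$. Since $P$ alternates in sign and $Q/P\to1$ at $-\infty$, all roots of $Q$ are real and $b_1<\xi_1<b_2<\dots<b_d<\xi_d$ (compare [16]). Thus

$$Q(u)=\prod_j(b_j-u),\qquad b_1<a_1,\qquad a_{j-2}<b_j<a_j\quad(j\ge2).\tag{10}$$

## 4. Exact eigenvalues

The exterior of the subsystem is $u_1<0$. With $u=-r^2$, equation (7) has two solutions which behave as $r^{-(d+1)/2}e^{\pm ir}$ for large $r$ [20, ch. 7]. Therefore

$$w(-r^2)=r^{-(d+1)/2}\big[\mathcal A\cos(r+\alpha)+o(1)\big]\tag{11}$$

with an amplitude $\mathcal A>0$. This amplitude determines $\zeta$.

To see this, choose a unit vector $e$ with positive components and $\Psi(e)\neq0$, and evaluate $\mu\Psi=\tilde K\Psi$ at $X=re$. The method of stationary phase gives

$$\int_Be^{ir\,e\cdot y}\,\Psi(y)\,dy=\frac{(2\pi)^{(d-1)/2}}{r^{(d+1)/2}}\Big[e^{i\phi}\Psi(e)+e^{-i\phi}\Psi(-e)+O(1/r)\Big],$$

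where $\phi=r-(d+1)\pi/4$. The point $X=re$ has $u_1=-r^2+O(1)$, and its other coordinates tend to the zeros of $\sum_ie_i^2/(a_i-u)$. The boundary point $x=e$ has $u_1=0$, and its other coordinates are exactly these zeros. Thus the factors $w(u_2)\cdots w(u_d)$ cancel from the two sides. Comparing amplitudes, we obtain

$$\zeta=\frac{2}{\pi}\,\frac{c_1\cdots c_d}{\mathcal A^2}.\tag{12}$$

For $d=1$ this is the formula $\zeta_k=(2c/\pi)R_{0k}(c,1)^2$ used in [2].

If $\zeta$ is close to one, an approximation for $\mathcal A$ says little about $\varepsilon$. A second form avoids this difficulty. For $u<a_1$, equation (7) reads $4(u\sqrt P\,w')'=Qw/\sqrt P$, and we continue it to the upper half-plane. Let $f$ be the solution with $f\sim r^{-(d+1)/2}e^{-ir}$ for $r=\sqrt{-u}\to\infty$ and $\pi/2\le\arg u\le\pi$. On the real axis its flux

$$\Phi=u\sqrt P\;\mathrm{Im}(\bar ff')\tag{13}$$

has a constant value $\Phi_{\rm out}$ for $u<0$ and another constant value $\Phi_{\rm in}$ on $I_1$. The behaviour at infinity gives $\Phi_{\rm out}=-1/2$.

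Near the origin, $f=\kappa\,w\ln u+$ (an analytic function). Letting $u\to0$ from both sides in (13), one finds

$$\Phi_{\rm in}-\Phi_{\rm out}=\pi c_1\cdots c_d\,|\kappa|^2 .$$

The constant Wronskian $u\sqrt P\,(wf'-w'f)$ equals $c_1\cdots c_d\,\kappa$ at the origin and has modulus $\mathcal A/2$ at $-\infty$. Together with (12) this gives $2\Phi_{\rm in}=1/\zeta-1$, that is,

$$e^{\varepsilon}=-\frac{\Phi_{\rm in}}{\Phi_{\rm out}}=2\,\Phi_{\rm in}(g_1,\dots,g_d).\tag{14}$$

The right-hand side involves only the coefficients of (7). Thus the single-particle entanglement Hamiltonian is exactly the function $\ln2\Phi_{\rm in}(G_1,\dots,G_d)$ of the local operators (3). A similar flux ratio gives the Boltzmann factor at a black-hole horizon in the method of Damour and Ruffini [21].

## 5. Uniform approximation of the spectrum

Between $0$ and $b_1$ the function $Q/uP$ is positive. Define

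$$\varepsilon_0=\int_{b_1}^0\sqrt{\frac{Q(u)}{u\,P(u)}}\;du ,\tag{15}$$

which is negative if $b_1>0$. For $d=1$ this is an elliptic integral of the kind met in [5,6]. We show that *there is a constant $C_d$, depending only on $d$, such that for all $c_1<\dots<c_d$ and all states with $n_1\geq1$*

$$|\varepsilon-\varepsilon_0|\le C_d\,\Delta\quad\text{whenever}\quad\Delta\equiv\frac1{n_1}+\frac{|\varepsilon_0|}{n_1^2}\le\frac1{C_d}.\tag{16}$$

There is no condition on $n_2,\dots,n_d$, and $\zeta$ may be exponentially close to $0$ or $1$. In this section, $C$ denotes constants depending only on $d$.

Put $q=Q/(4uP)$. The part of $I_1$ where $q<0$ is the interval between $u_-=\max(0,b_1)$ and $u_+=\min(a_1,b_2)$, with $u_+=a_1$ if $d=1$. Let $u_0$ be its midpoint and $\rho$ its half-length.

For $\mathrm{Im}\,u>0$, the angle $\vartheta(x)=\arg(u-x)\in(0,\pi)$ increases with the real variable $x$, and

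$$-\arg q=\vartheta(0)+\sum_j\big[\vartheta(a_j)-\vartheta(b_j)\big].\tag{17}$$

By (10), this is positive and smaller than $\vartheta(a_{d-1})+\vartheta(a_d)<2\pi$. We can therefore choose $k=\sqrt q$ with $\mathrm{Im}\,k<0$ in the whole upper half-plane. Then the real part of $Z=\int k\,du$ increases along every vertical line.

On the real axis, (17) gives $k=-i|k|$ on $(u_-,u_+)$ and to the left of $\min(0,b_1)$. Between $0$ and $b_1$, the function $k$ is real and has the sign of $b_1$. Hence

$$\mathrm{Re}\,Z(-\infty)-\mathrm{Re}\,Z(u_0)=\varepsilon_0/2 .$$

Let $\Omega=u\sqrt P\,k$, so that $\Omega^2=uQ/4$. The function $y=\Omega^{1/2}f$ satisfies $y_{ZZ}=(1+V)y$, where

$$V=\frac1q\Big(h'+h^2-h\frac{k'}k\Big),\qquad h=\frac{(uQ)'}{4uQ}.$$

Since $f$ decays at $i\infty$, we have $y=\kappa_0e^{-Z}(1+\chi)$ on the line $u=u_0+it$, with

$$\chi(Z)=\frac12\int_Z^\infty\big(1-e^{2(Z-Z')}\big)\,V\,(1+\chi)\,dZ'.\tag{18}$$

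The exponential has modulus at most one. Iteration gives $|\chi|,|\chi_Z|\le e^{\mathcal V}-1$, where $\mathcal V=\int|V\,dZ|$ along the line. The same constant $\kappa_0$ describes $f$ at $-\infty$. Inserting this into (13), and using that $\Omega'/\Omega$ is real at $u_0$, we find

$$\Phi_{\rm out}=-|\kappa_0|^2e^{-2\,\mathrm{Re}Z(-\infty)},\qquad\Phi_{\rm in}=|\kappa_0|^2e^{-2\,\mathrm{Re}Z(u_0)}\,\mathrm{Re}\big[(1+\bar\chi)(1+\chi-\chi_Z)\big].$$

By (14), it follows that

$$|\varepsilon-\varepsilon_0|\le C\,\mathcal V\qquad\text{if }\ \mathcal V\le1/C.\tag{19}$$

It remains to bound $\mathcal V$. All the points $0,a_i,b_j$ are at least a distance $\rho$ from $u_0$, so that

$$|V\,dZ|\le \frac{C\,dt}{|k|\,(\rho^2+t^2)} .$$

For $j\ge2$ one has $u_0<b_j<a_j$, and $|u-b_j|/|u-a_j|$ increases with $t$. The remaining three factors of $q$ give, with $l=u_0-b_1\ge\rho$,

$$|k(u)|\ge|k(u_0)|\,(1+t^2/\rho^2)^{-1/2}\,(1+t^2/l^2)^{1/4}.$$

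Splitting the integral at $t=l$ and setting $\sigma=\rho|k(u_0)|$, we get $\mathcal V\le C[1+\ln(l/\rho)]/\sigma$.

If $b_1\ge-4\rho$, the logarithm is at most $\ln5$. Otherwise $u_0=\rho$, and we compare $q(-s)$ with $q(u_0)$ for $\rho\le s\le|b_1|/2$. The factors belonging to $b_1$, $0$ and $a_1$ change by at least $2/5$, $\rho/s$ and $\rho/3s$ in modulus, and the other pairs by at least $1$. Thus $|k(-s)|\ge\sigma/3s$, and $\varepsilon_0\ge\frac23\sigma\ln(|b_1|/2\rho)$. In both cases

$$\mathcal V\le C\Big(\frac1\sigma+\frac{|\varepsilon_0|}{\sigma^2}\Big).\tag{20}$$

The last step is to compare $\sigma$ with $n_1$. On $(u_-,u_+)$, write $w=R\cos\theta$ and $w'=-|k|R\sin\theta$. Then

$$\theta'=|k|-(\ln|\Omega|)'\sin\theta\cos\theta .$$

If $|\Omega|$ is monotonic between two successive zeros of $w$, then $\theta'\le|k|$ in one of the two quadrants traversed. The integral of $|k|$ between these zeros is thus at least $\pi/2$. Now $\ln|\Omega|$ is concave, because $uQ$ has only real roots, so monotonicity fails for at most one pair of successive zeros. Each of the two remaining parts of $I_1$ has $q\ge0$ and contains at most one zero.

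Comparing factors as before gives $|q(u)|\le2^d|q(u_0)|\,\rho/\min(u-u_-,u_+-u)$ on $(u_-,u_+)$. Altogether,

$$\frac\pi2(n_1-4)\le\int_{u_-}^{u_+}|k|\,du\le2^{2+d/2}\sigma .\tag{21}$$

Equations (19)–(21) prove (16).

## 6. Low-lying levels

We now express the low-lying levels through the quantum numbers alone. Let $c_i=c\,s_i$ with fixed $s_1<\dots<s_d$ and $c\to\infty$.

Call $b=(b_2,\dots,b_d)$ *admissible* if it is increasing and satisfies (10), and *regular* if in addition no $b_j$ equals any $a_i$. We keep $b/c^2$ in a fixed compact set $\mathcal K$ of regular values. All error terms are uniform on this set. Define

$$p(u)=\frac12\Big(\frac{\prod_{j\ge2}(b_j-u)}{P(u)}\Big)^{1/2},\qquad J=2p(0),\tag{22}$$

and let $I_j'$ be the subinterval of $I_j$ where $p$ is real. In particular, $I_1'=(0,u_+)$. The function $p$ is the separated momentum of the billiard in the subsystem, the $b_j$ label its caustics, and $J$ is Joachimsthal's invariant. We need the integrals

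$$S_j=\int_{I_j'}p\,du,\qquad T_1=\ln(Ju_+)+\int_0^{u_+}\Big(\frac{p(u)}{p(0)}-1\Big)\frac{du}u,\qquad T_j=\int_{I_j'}\frac{p(u)}{p(0)}\frac{du}u\quad(j\ge2).\tag{23}$$

The $S_j$ are of order $c$, and $S_2,\dots,S_d$ are local coordinates for $b$. Indeed, a variation of $b$ changes the numerator in (22) by a polynomial of degree below $d-1$. If these $d-1$ actions were stationary, the polynomial would have a zero in each of $I_2',\dots,I_d'$ and would vanish. We can thus define

$$dS_1=\sum_{j\ge2}\omega_j\,dS_j,\qquad T=T_1-\sum_{j\ge2}\omega_jT_j=\ln c+O(1).$$

Finally, let $\gamma_j$ be a sum over the two ends of $I_j'$. An end at $a_i$ contributes $\nu_i/2$, and any other end contributes $1/4$.

The result is as follows. *Suppose that $b\in c^2\mathcal K$ satisfies the usual billiard conditions* [22]

$$S_j(b)=\pi(n_j+\gamma_j),\qquad j=2,\dots,d,\tag{24}$$

*and that $\hat\varepsilon$, with $|\hat\varepsilon|\le c^{1/3}$, solves*

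$$S_1(b)+\frac{\hat\varepsilon}{2\pi}\,T(b)-\varphi\Big(\frac{\hat\varepsilon}{2\pi}\Big)=\pi(n_1+\gamma_1),\tag{25}$$

*where $\varphi(z)=\arg\Gamma(\frac12+iz)$ is continuous with $\varphi(0)=0$. Then the level with quantum numbers $n,\nu$ is*

$$\varepsilon_{n,\nu}=\hat\varepsilon+O\Big(\frac{1+\hat\varepsilon^2}{c}\Big).\tag{26}$$

For the proof, consider (7) with trial roots $b'$ close to $b$ and with $b_1=4\eta/J(b')$, where $|\eta|\le c^{1/3}$. Then $q=-p^2(1-b_1/u)$, with $p$ evaluated for $b'$. Put $\delta=(1+\eta^2)/c$.

Take the solution which satisfies the boundary condition at the left end of $I_j$. Let $\theta_L$ be its phase at the midpoint of $I_j'$, defined as in section 5. The branch is fixed by $|\theta_L-l\pi|\le\pi/2$, where $l$ is the number of zeros passed. Define $\theta_R$ in the same way from the right end, with the direction of $u$ reversed. The two solutions join to one with $n_j$ zeros exactly if $\theta_L+\theta_R=\pi n_j$.

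All ends except $u=0$ are standard. If $I_j'$ ends at $a_i$, the equation is regular in $|u-a_i|^{1/2}$ and the Liouville–Green approximation applies [20, ch. 6]. If it ends at a root of $Q$, one has a simple turning point and the Airy approximation applies [20, ch. 11]. The condition at the far end of the forbidden zone then selects the decaying Airy function, up to an exponentially small term.

In both cases the phase is $\int|k|\,du$, taken between that end and the midpoint, minus $\pi$ times the contribution of the end to $\gamma_j$, plus $O(1/c)$. In these integrals we can use

$$|k|=p\,\Big[1-\frac{\eta}{p(0)\,u}+O(\eta^2/c^2)\Big].$$

At $u=0$ a pole and a turning point nearly coincide. Between $0$ and the midpoint of $I_1'$, introduce

$$z=z_0+\eta z_1,\qquad z_0=\int_0^up\,du,\qquad z_1=\ln\frac{z_0}{p(0)u}-\int_0^u\Big(\frac p{p(0)}-1\Big)\frac{du}u .$$

Both $z_0/c$ and $z_1$ are smooth functions of $u/c^2$ which vanish at the origin. Since $z_1'=p/z_0-p/(p(0)u)$, the terms linear in $\eta$ match and

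$$-q/z'^2=1-2\eta/z+O(\eta^2/cz).$$

Moreover, $(u\sqrt P\,z')^{1/2}$ is $\sqrt z$ times a smooth positive function of $z/c$. The function $y=(u\sqrt P\,z')^{1/2}w$ therefore satisfies

$$y_{zz}+\Big[1-\frac{2\eta}z+\frac1{4z^2}+O\Big(\frac\delta z\Big)\Big]y=0 .\tag{27}$$

Without the error term, the regular solution is the Coulomb function $\sqrt z\,e^{-iz}M(\frac12-i\eta,1,2iz)$. For $z\to\infty$ it is proportional to the cosine of

$$z-\eta\ln2z+\varphi(\eta)-\pi/4$$

[23, §§13.7, 33.2]. This expression also gives the correct branch of the phase, by continuity in $\eta$ from the case $\sqrt zJ_0(z)$.

Define the phase at finite $z$ with the local wave number $1-\eta/z$. Its derivative is $1-\eta/z+O((1+\eta^2)/z^2)$ for $z>2|\eta|+1$. Hence the expression above is accurate to $O(\delta)$ when $z$ is of order $c$.

By Sturm's comparison theorem, the phase of the solution of (27) lies between those of the Coulomb functions with parameters $\eta\pm C\delta$. These differ by $O(\delta\ln c)$, because $\varphi'(\eta)=O(\ln(2+|\eta|))$. Returning from $y$ to $w$ changes the phase by $O(\delta)$. At the midpoint we thus have

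$$\theta_L=z_0-\eta\Big[\ln(Ju)+\int_0^u\Big(\frac p{p(0)}-1\Big)\frac{du}u\Big]+\varphi(\eta)-\frac\pi4+O(\delta\ln c).$$

Adding the two phases on each interval, the quantities $\Theta_j=\theta_L+\theta_R+\pi\gamma_j$ become

$$\begin{aligned}\Theta_1&=S_1(b')-\eta T_1(b')+\varphi(\eta)+O(\delta\ln c),\\ \Theta_j&=S_j(b')-\eta T_j(b')+O(\delta),\qquad j\ge2.\end{aligned}\tag{28}$$

They are continuous in $b'$ and $\eta$, and we have to solve $\Theta_j=\pi(n_j+\gamma_j)$.

Put $\hat\eta=-\hat\varepsilon/2\pi$ and $\hat\delta=(1+\hat\eta^2)/c$. In place of $b'$, use the coordinates $t_j=S_j(b')-S_j(b)-\eta T_j(b)$, and consider the box

$$|t_j|\le C_1\hat\delta,\qquad|\eta-\hat\eta|\le C_2\hat\delta .$$

In it, $b'-b=O(c(1+|\eta|))$. With $F(\eta)=\eta T-\varphi(\eta)$, a Taylor expansion of (28) together with (24) and (25) gives

$$\begin{aligned}\Theta_j-\pi(n_j+\gamma_j)&=t_j+O(\hat\delta),\qquad j\ge2,\\ \Theta_1-\pi(n_1+\gamma_1)&=\sum_{j\geq2}\omega_jt_j-F(\eta)+F(\hat\eta)+O(\hat\delta\ln c).\end{aligned}$$

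For large $c$, the error constants do not depend on $C_1$ and $C_2$, since $\hat\delta\to0$. Also $\varphi'(\eta)=\ln(1+|\eta|)+O(1)$, so that $F'\ge\frac12\ln c$. If first $C_1$ and then $C_2$ is chosen large, each left-hand side has opposite signs on the corresponding pair of faces. By the Poincaré–Miranda theorem they have a common zero in the box.

According to section 3, this zero is the state $(n,\nu)$. For it, $n_1$ is of order $c$, and (15) gives

$$\varepsilon_0=-\frac\pi2\,b_1J\,\big[1+O(\eta/c)\big]=-2\pi\eta+O(\hat\delta).$$

The estimate (16) now yields (26).

## 7. Further aspects

For $d=1$ one has $S_1=c$, $T=\ln4c$ and $n_1+\gamma_1=(k+\frac12)/2$, where $k=2n_1+\nu_1$ is the number of zeros of $\Psi$. Then (25) is Slepian's equation [4], which appears in [2] with $k$ shifted by one.

A second check is the circular limit $a_1,a_2\to c^2$ in two dimensions. With $b_2=c^2-\ell^2$, the integrals (23) become

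$$S_1=\sqrt{c^2-\ell^2}-\ell\arccos\frac\ell c,\qquad S_2=\frac{\pi\ell}2,\qquad T=\ln\Big[4c\Big(1-\frac{\ell^2}{c^2}\Big)^{3/2}\Big].$$

The last expression is the logarithm obtained by fitting in [10].

One can also read off a simple form of the entanglement Hamiltonian. By (5), the operator

$$D=-G(0)=-\nabla_X\cdot\beta\,\nabla_X-\beta$$

is the physical Hamiltonian with a parabolic weight. Up to constants, it is the operator of [14]. For the states of section 6, its eigenvalue is $-b_1J^2$. The eigenvalue of $-G'(0)=\sum_iG_i/c_i^4$ is $J^2[1+O(\eta/c)]$. On these states, therefore,

$$\mathcal H=\frac\pi2\,D\,\Big(\sum_i\frac{G_i}{c_i^4}\Big)^{-1/2}+O\Big(\frac{1+\varepsilon^2}c\Big).\tag{29}$$

The velocity which rescales $D$ is thus Joachimsthal's invariant. This extends the radial Fermi velocity of [10] and answers, for ellipsoids, the question raised there.

Finally, the rule (25) misses only an arbitrarily small fraction of the low-lying levels. Let $d\ge2$ and fix a window $e_1\le\varepsilon\le e_2$. By Sobolev's theorem [12], the number of levels in it is asymptotic to

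$$(e_2-e_1)\,\frac{\ln c}{2\pi^2}\;\frac{W}{(2\pi)^{d-1}},\tag{30}$$

where $W$ is the surface area of the subsystem times the volume of the unit ball in $d-1$ dimensions.

This $W$ is the phase volume of boundary points with tangential momenta of length below one. By Jacobi's separation of the billiard, almost every such momentum has confocal components $\pm p(u_j)$, $j\ge2$, for a unique admissible $b$. The determinant of $\partial p(u_j)/\partial b_l$ is of Cauchy type and has a constant sign on $I_2'\times\dots\times I_d'$. Counting the $2^d$ orthants and the $2^{d-1}$ signs, we get

$$W=2^{2d-1}\int\big|\det(\partial S_j/\partial b_l)_{j,l\ge2}\big|\,db .$$

The map $b\mapsto(S_2,\dots,S_d)$ is injective, since equal actions would force the two numerators in (22) to agree at a point of each $I_j$, $j\geq2$. Take $\mathcal K$ to be a finite union of boxes. For each of the $2^d$ parities, the number of solutions of (24) is then asymptotic to $\pi^{1-d}\int_{c^2\mathcal K}|\det|\,db$. Each solution gives $(e_2-e_1)\ln c/2\pi^2+O(1)$ levels in the window.

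These states are all different. Equal labels could only arise from different orderings of the $b_j$ relative to the $a_i$, and this is excluded because the true roots $b'$ lie within $o(c^2)$ of $b$. Comparison with (30) shows that the limiting fraction of levels given by (26) tends to one as $\mathcal K$ exhausts the regular set.

## 8. Conclusion

The solution of the entanglement problem for an interval extends to ellipsoids in any dimension. The eigenfunctions are products of one special function and are labelled by their nodes and parities. The eigenvalues are given exactly by its amplitude at infinity, or by a ratio of two fluxes. The low-lying levels form one family for each quantized torus of the billiard, and each family obeys an equation of Slepian's type.

The exact results hold for all states. The estimate (16) requires many radial nodes and is expressed through the roots of $Q$. The explicit rule (25) assumes a fixed shape with distinct $c_i$, and it excludes tori near a separatrix or near grazing incidence. For those, other local models than the ones used here are needed, and we have not treated them.
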